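\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\rcr}{\overline{\mathrm{cr}}}

\begin{document}

\title{Straight-line Drawings of Graphs with $k$ Crossings:\\
A Near-linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how many crossings are needed in a straight-line drawing of a
graph with crossing number $k$ and maximum degree $\Delta$. Bienstock
and Dean proved in 1992 that $O(\Delta k^2)$ crossings suffice. We
show that $O(\Delta k\log k\log\log k)$ crossings suffice, whatever
the number of vertices. Some graphs need $\Omega(\Delta k)$ crossings,
so this determines the worst case up to the logarithmic factors. We
deduce that the rectilinear crossing number of a graph of bounded
degree can be estimated within a subpolynomial factor in randomized
polynomial time.
\end{abstract}

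\section{Introduction}\label{se:intro}

This paper is about the number of extra crossings that a graph needs
when its edges must be drawn as straight-line segments.

Most methods for crossing minimization return a drawing with curved
edges, and one would like to straighten it without adding many
crossings. Write $\crn(G)$ for the least number of crossings in a
drawing of $G$, and $\rcr(G)$ for the least number in a straight-line
drawing. By F\'ary's theorem, $\crn(G)=0$ implies $\rcr(G)=0$. In
contrast, Bienstock and Dean~\cite{BD93} found graphs with $\crn(G)=4$
and arbitrarily large $\rcr(G)$. Such graphs must have vertices of
large degree: the same authors~\cite{BD92} proved that a graph with
crossing number $k$ and maximum degree $\Delta$ has
$\rcr(G)=O(\Delta k^2)$.

This leaves the following problem. Let $R(k,\Delta)$ be the largest
value of $\rcr(G)$ over all graphs with crossing number at most $k$
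and maximum degree at most $\Delta$. How fast does $R(k,\Delta)$ grow
with $k$? To our knowledge, the quadratic bound has not been improved
since 1992; see the survey~\cite{Schaefer}. We show that the correct
exponent of $k$ is one. Our results are the following.

\begin{itemize}
\item We prove that $R(k,\Delta)=O(\Delta k\log k\log\log k)$. The
logarithmic factors come from a single application of a theorem on
low-stretch spanning trees~\cite{AN}. With the bound of a recent
preprint~\cite{Haj} in its place, the result is $O(\Delta k\log k)$.
Since $R(k,\Delta)=\Omega(\Delta k)$, only a logarithmic gap remains.
We do not close this gap.

\item We prove a F\'ary-type theorem for a triangulation with an
induced forest. The triangulation has a plane straight-line drawing in
which the segment between any two vertices of the same tree meets only
edges incident to the tree path between them.

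\item We show that, for bounded degree, $\rcr(G)$ can be estimated
within a factor $n^{o(1)}$ in randomized polynomial time, where $n$ is
the number of vertices.
\end{itemize}

Earlier near-linear bounds depend on the size of the graph. Shahrokhi,
S\'ykora, Sz\'ekely and Vrt'o~\cite{SSSV} construct a drawing with the
vertices in convex position and $O((k+\sum_v\deg(v)^2)\log n)$
crossings. This is $O(\Delta k\log k)$ for graphs with at least $4n$
edges, because then $k$ is at least a quarter of the number of edges.
Dujmovi\'c and La Rose~\cite{DL} prove an $O(\Delta n)$ bound for
graphs that exclude a single-crossing graph as a minor. A bound that
grows with $n$ says nothing about $R(k,\Delta)$. The difficult case is
a very large graph with comparatively few crossings, in which one
badly placed segment may cross an unbounded number of edges.

Our starting point is the work of Eades, Hong, Liotta, Katoh and
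Poon~\cite{EHLKP}, who characterize the drawings of a planar graph
plus one edge that can be straightened. They place the vertices around
the extra edge from the root of a tree downwards, on nested, nearly
flat circular arcs. Each arc lies very close to its parent vertex and
inside a wedge determined by the edges that leave it. The remaining
vertices are filled into the resulting polygons. Radermacher and
Rutter~\cite{RR} used the characterization to insert one straight edge
into a plane graph at the cost of a factor $\Delta-2$. We adapt the
nested arcs, wedges and ``pillows'' of~\cite{EHLKP} so that they
control all segments between the vertices of a tree at once. We then
route the crossed edges along a tree of low stretch.

Section~\ref{se:prelim} collects definitions and known tools.
Section~\ref{se:main} proves the upper bound. The lower bound and the
approximation result are in Section~\ref{se:remarks}, and
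Section~\ref{se:open} lists open problems.

\section{Preliminaries}\label{se:prelim}

Graphs are finite and simple. A \emph{drawing} represents vertices by
distinct points and edges by simple polygonal arcs that pass through
no other vertex. Two arcs meet only in common endpoints and finitely
many proper crossings, and no three cross at one point. The
\emph{planarization} of a drawing is obtained by turning every
crossing into a vertex. In a drawing with $\crn(G)$ crossings,
adjacent edges do not cross and no two edges cross twice, so the
planarization is a simple plane graph.

A \emph{triangulated disc} is a plane graph whose external face is
bounded by a cycle and whose internal faces are triangles. Vertices
not on that cycle are \emph{internal}. If the cycle is a triangle, the
graph is a \emph{triangulation}. A \emph{plane straight-line drawing}
of such a graph is always required to preserve the embedding and the
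external face. We use three standard facts.

\begin{description}
\item[(A)] A placement of the vertices of a triangulation is a plane
straight-line drawing if every internal face becomes a non-degenerate
triangle with the correct orientation. (By counting winding numbers,
these triangles cover each generic point of the external triangle
exactly once.)

\item[(B)] (Tutte~\cite{Tutte}, Floater~\cite{Floater}.) Draw the
external cycle of a triangulated disc as a strictly convex polygon,
and require each internal vertex to be a prescribed convex combination
of its neighbours, with positive coefficients. This linear system has
a unique solution, and the solution is a plane straight-line drawing.

\item[(C)] (Lempel, Even and Cederbaum~\cite{LEC}.) If $st$ is an edge
of a biconnected graph, then the vertices can be ordered with $s$
first and $t$ last so that every other vertex has an earlier and a
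later neighbour.
\end{description}

For vertices $y,z$ in the same tree of a forest $F$, let $F[y,z]$ be
the path between them. If $g=yz$ is an edge of a graph containing $F$,
we also write $F[g]$ for this path. Its number of edges is the
\emph{stretch} of $g$. Let $\sigma(n)$ be the least number such that
every connected planar graph with at most $n$ vertices has a spanning
tree for which the average stretch of the edges of the graph is at
most $\sigma(n)$. Abraham and Neiman~\cite{AN} proved that every
connected $n$-vertex graph has a spanning tree of average stretch
$O(\log n\log\log n)$. Hence $\sigma(n)=O(\log n\log\log n)$. The
preprint of Hajiaghayi~\cite{Haj} improves this to $O(\log n)$; none
of our proofs depends on it.

\begin{lemma}\label{le:cycle}
Let $Q$ be a non-empty connected set of internal vertices of a
triangulated disc. Then the subgraph induced by the neighbours of $Q$
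outside $Q$ contains a cycle. In particular, if a set $X$ of internal
vertices of a triangulation $M$ induces a forest, then $M-X$ is
connected.
\end{lemma}
\begin{proof}
Delete $Q$. The face that contained $Q$ is bounded, so its boundary
contains a cycle. The closure of this face is the union of the
triangles with a vertex in $Q$, so every vertex of the cycle is a
neighbour of $Q$. For the second statement, apply the first to a
component of $M-X$ that does not contain the external triangle. \qed
\end{proof}

\section{Straightening a drawing with $k$ crossings}\label{se:main}

The main result is the following.

\begin{theorem}\label{th:main}
Let $G$ be a graph with crossing number $k\ge1$ and maximum degree
$\Delta$. Then
\[
\rcr(G)\le 30\,\Delta\,k\,\sigma(5k).
\]
In particular, $R(k,\Delta)=O(\Delta k\log k\log\log k)$ for $k\ge4$.
\end{theorem}

The proof takes up this section. It has four steps.

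\begin{description}
\item[Augmentation:] We replace the part of the drawing around the
crossings by a forest of low stretch, and extend the result to a
triangulation (subsection~\ref{ss:augment}).

\item[Choice of a tree and a root:] We contract one tree of the
forest, draw the remaining graph by induction, and use the angles of
that drawing to root the tree (subsection~\ref{ss:root}).

\item[Drawing the tree:] We undo the contraction from the root
downwards. The children of each node go on or near a small circle
around it (subsections~\ref{ss:lens} and~\ref{ss:tree}).

\item[Counting the crossings:] We draw the edges of $G$ as segments
and bound the number of crossings in terms of the total stretch
(subsection~\ref{ss:count}).
\end{description}

\subsection{Augmentation}\label{ss:augment}

Fix a drawing of $G$ with $k$ crossings, and let $G^\times$ be its
planarization. Let $S$ consist of the crossings and the endpoints of
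the crossed edges, and let $P$ be the subgraph of $G^\times$ induced
by $S$. Then $P$ has at most $5k$ vertices and at most $15k$ edges.
Choose in each component of $P$ a spanning tree of least total
stretch, and let $F$ be the union of these trees. Then
\begin{equation}\label{eq:stretch}
\sum_{g\in E(P)}|V(F[g])|\;\le\;2\sum_{g\in E(P)}|E(F[g])|
\;\le\;30\,k\,\sigma(5k).
\end{equation}
Let $G^-$ be obtained from $G^\times$ by deleting the edges of $P$
that are not in $F$. Note that $F$ is an induced subgraph of $G^-$.

\begin{lemma}\label{le:augment}
The plane graph $G^-$ is an induced subgraph of a triangulation $M$ in
which all vertices of $G^-$ are internal.
\end{lemma}
\begin{proof}
Surround $G^-$ by a new triangle. Make the graph connected by adding,
without crossings, paths of length two with new middle vertices. Now
consider an internal face with boundary walk $v_1,\dots,v_t$, where
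$t\ge3$. Insert a new cycle $u_1,\dots,u_t$ into the face, join each
$u_i$ to $v_i$ and $v_{i+1}$ (indices modulo $t$), and join all the
$u_i$ to one more new vertex. This triangulates the face and creates
no parallel edges. No added edge joins two vertices of $G^-$. \qed
\end{proof}

Let $T$ be an induced tree of a triangulation $M$. A plane
straight-line drawing of $M$ is \emph{transparent} for $T$ if, for all
distinct $y,z\in V(T)$, the closed segment $yz$ is disjoint from the
drawing of $M-V(T[y,z])$. This asks for finitely many pairs of compact
sets to be disjoint, so it survives small perturbations of the
vertices.

\begin{theorem}\label{th:transparent}
Let $M$ be a triangulation and let $F$ be an induced forest of $M$
whose vertices are internal. Then $M$ has a plane straight-line
drawing that is transparent for every tree of $F$.
\end{theorem}

The next three subsections prove Theorem~\ref{th:transparent}, for
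arbitrary $M$ and $F$, by induction on the number of trees of $F$. If
there is no tree, the theorem follows from (B). We refer to the
vertices of a tree as \emph{nodes}.

\subsection{Choice of a tree and a root}\label{ss:root}

Let $T$ be a tree of $F$ and let $\mathcal X$ be a family of disjoint
subtrees of $T$. Contract each member of $\mathcal X$ in the plane,
keeping parallel edges. Since $T$ is an induced tree, no loop arises,
each face becomes a triangle or a digon, and parallel edges always
join a contracted vertex to a vertex outside $T$.

The \emph{lens} of a class of two or more parallel edges is the closed
disc bounded by the two outermost edges of the class. Every digon lies
in a lens. The boundaries of two lenses share at most one point, so
two lenses are nested or have disjoint interiors. Collapse each
maximal lens to a single edge, deleting everything inside it. The
result is a triangulation $M/\mathcal X$ with the same external face
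as $M$. We call the deleted vertices \emph{hidden}, and we write $M/T$
for $M/\{T\}$.

When more edges of $T$ are contracted, parallel edges stay parallel,
so every lens is contained in a lens of the coarser contraction. Thus
hidden vertices outside $T$ stay hidden. Also, if no node is hidden in
$M/\mathcal X$, then the coarser contraction gives the same
triangulation whether we perform it on $M$ or on $M/\mathcal X$.

\begin{lemma}\label{le:innermost}
There is a tree $T$ of $F$ such that no node of $F-V(T)$ is hidden in
$M/T$.
\end{lemma}
\begin{proof}
A \emph{$T$-cycle} is a cycle of $M$ with exactly one vertex outside
$T$. A vertex outside $T$ is hidden in $M/T$ exactly when it lies
strictly inside a $T$-cycle. Let $Z(T)$ consist of the nodes of $T$
and all vertices strictly inside $T$-cycles, and choose $T$ with
$|Z(T)|$ minimum.

Suppose that a node of another tree $T'$ lies strictly inside a
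$T$-cycle $C$. The one vertex of $C$ outside $T$ is adjacent to $T$,
so it is not in $F$. Hence $T'$ avoids $C$ and lies strictly inside
it. Every $T'$-cycle then lies in the closed disc bounded by $C$, so
all of $Z(T')$ is strictly inside $C$. This gives
$Z(T')\subsetneq Z(T)$, a contradiction. \qed
\end{proof}

Fix such a tree $T$. The other trees form an induced forest of $M/T$.
By induction, $M/T$ has a plane straight-line drawing $\Gamma_0$ that
is transparent for all of them. After a perturbation, no three
vertices of $\Gamma_0$ are collinear. If $T$ is a single node we are
done, so assume otherwise.

When a tree is contracted to a vertex $p$, we call the faces at $p$
(after the lenses are collapsed) \emph{sectors}. Each sector comes
from a face with exactly one vertex in the contracted tree, and we
call that vertex its \emph{apex}. The cyclic order of the sectors is
the order in which a walk around the tree meets them. Therefore:
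\begin{quote}
$(*)$ If an edge of the contracted tree splits it into two parts, then
the sectors with their apex in one part are cyclically consecutive.
\end{quote}

Give each node of $T$ a weight equal to the total angle at $p$, in
$\Gamma_0$, of the sectors with that apex. The weights sum to $2\pi$.
Let the \emph{root} $r$ be a weighted centroid, that is, a node such
that every component of $T-r$ has weight at most $\pi$.

Let $U$ be empty or the node set of a subtree of $T$ containing $r$.
Let $M_U=M/\mathcal X$, where $\mathcal X$ is the family of components
of $T-U$. We call these components, and the vertices to which they are
contracted, \emph{buds}. Let $T_U$ be the tree obtained from $T$ by
the same contraction. Thus $M_\emptyset=M/T$ and $M_{V(T)}=M$.

\begin{lemma}\label{le:root}
(1) Every component of $T-r$ has weight less than $\pi$.
(2) No node of $T_U$ or of $F-V(T)$ is hidden in $M_U$. Hence these
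nodes induce a forest in $M_U$, whose trees are $T_U$ and the trees of
$F-V(T)$.
\end{lemma}
\begin{proof}
By $(*)$, a component of weight exactly $\pi$ would give two
neighbours of $p$ that are collinear with $p$ in $\Gamma_0$. This
proves (1).

For (2), the nodes of $F-V(T)$ are not hidden even in $M/T$. Suppose
that a node of $T_U$ lies strictly inside a lens at a bud $B$. Then
$U\ne\emptyset$, and $B$ is a leaf of $T_U$. The tree $T_U-B$ avoids
the boundary of the lens, so it lies strictly inside. Hence all faces
of $M$ at nodes of $T-V(B)$ lie inside a $T$-cycle, and none of them
is a sector of $M/T$. So $B$ has weight $2\pi$, which contradicts (1).
\qed
\end{proof}

\subsection{Drawing a lens}\label{ss:lens}

Undoing a contraction uncovers hidden vertices. The next lemma places
them. Its proof prescribes one coordinate of every vertex through the
coefficients in (B), a device used by Chrobak, Goodrich and
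Tamassia~\cite{CGT}.

\begin{lemma}\label{le:lens}
Let $L$ be a triangulated disc whose external cycle is $(a,x,w)$ or
$(a,x,w,x')$, drawn as a strictly convex polygon. Let $B$ be an
independent set of neighbours of $a$ that contains $x$ (and $x'$) but
not $w$. Let $\lambda$ be a line through $x$ (and $x'$) that strictly
separates $a$ from $w$. Then the polygon extends to a plane
straight-line drawing of $L$ such that $B$ lies on $\lambda$, and
every vertex outside $B\cup\{a\}$ lies on the same side of $\lambda$
as $w$, at least half as far from $\lambda$ as $w$.
\end{lemma}
\begin{proof}
Measure height by the affine function that is $0$ on $\lambda$ and $1$
at $w$. Then $a$ has negative height. Assign height $0$ to every
vertex of $B$.

Let $L'$ be obtained by contracting the star on $B\cup\{a\}$ to a
vertex $s$. Suppose that $L'$ has a vertex other than $s$ and $w$. We
claim that $L'$ is biconnected. Since $L$ is biconnected, only $s$
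could be a cutvertex. A component of $L'-s$ not containing $w$ would
consist of internal vertices of $L$, and all its neighbours would lie
in the induced star on $B\cup\{a\}$. This contradicts
Lemma~\ref{le:cycle}, and the claim follows. Apply (C) to the edge
$sw$, and assign to the vertices after $s$ strictly increasing heights
in $[\frac12,1]$, ending with height $1$ at $w$.

Every internal vertex of $L$ now has a strictly lower and a strictly
higher neighbour. For a vertex outside $B$ this follows from the
ordering. For a vertex of $B$, the neighbour $a$ is lower and all
other neighbours are higher. So the height of each internal vertex is
a convex combination, with positive coefficients, of the heights of
its neighbours. Apply (B) with these coefficients. The system splits
by coordinates and has a unique solution, so the drawing has the
assigned heights. \qed
\end{proof}

\subsection{Drawing the tree}\label{ss:tree}

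Let $U\ne\emptyset$. A bud $b$ is \emph{exposed} in a drawing of $M_U$
if some line $\ell_b$ through $b$ has all other nodes of $T_U$
strictly on one side, and all neighbours of $b$ except its parent
strictly on the other side. A plane straight-line drawing of $M_U$ is
\emph{good} if every bud is exposed and the drawing is transparent for
$T_U$ and for every tree of $F-V(T)$.

\begin{lemma}\label{le:expand}
Suppose that $U=\emptyset$ and $\Gamma'=\Gamma_0$, or that
$U\neq\emptyset$ and $\Gamma'$ is a good drawing of $M_U$. Let $a$ be
the node closest to $r$ in some component of $T-U$. Then
$M_{U\cup\{a\}}$ has a good drawing.
\end{lemma}
\begin{proof}
If $a$ has no children, then $\Gamma'$ itself is such a drawing.
Otherwise write $N'=M_U$ and $N=M_{U\cup\{a\}}$. In $N$, the node $a$
and its \emph{children}, which are buds, form an induced star. The
graph $N'$ is obtained from $N$ by contracting this star to a vertex
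$p$ and collapsing the lenses. We call the nodes of $T_U$ other than
$p$ the \emph{old nodes}. In this proof, ``node'' without
qualification means $a$, a child, or an old node. All vertices of
$N'-p$ keep their positions, and $a$ is placed at $p$.

\smallskip\noindent{\bf Sectors and lenses.}
Let $w_1,\dots,w_d$ be the neighbours of $p$ in clockwise order, with
indices modulo $d$. Let $x_j$ be the apex in $N$ of the sector
$pw_jw_{j+1}$; it is $a$ or a child. Let $L_j$ be the part of $N$ that
is collapsed to the edge $pw_j$. It lies between the edges
$x_{j-1}w_j$ and $x_jw_j$.

If $x_{j-1}=x_j$, then $L_j$ is a single edge, because $N$ is simple.
Otherwise we call $L_j$ \emph{proper}. In that case it is a
triangulated disc with clockwise boundary $(a,x_{j-1},w_j,x_j)$, where
$x_{j-1}$ or $x_j$ is omitted if it equals $a$. Every internal face of
$N$ is a face of $N'$ away from $p$, a sector, or a face of a proper
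lens. In particular, every child is either an apex or an internal
vertex of one proper lens. By Lemma~\ref{le:root}(2), no old node and
no node of another tree is internal to a lens.

\smallskip\noindent{\bf Wedges.}
Let $b$ be a child that is an apex. By $(*)$, its sectors are
consecutive, so their angles at $p$ form a closed wedge $\omega(b)$.
We claim that the angle of $\omega(b)$ is less than $\pi$. For
$U=\emptyset$ this is Lemma~\ref{le:root}(1).

For $U\neq\emptyset$, let $q$ be the parent of $p$. Take $\ell_p$ to
be horizontal, with the old nodes below it. No child is adjacent to
$q$, so the two sectors at $q$ have apex $a$, and the part of $N$
collapsed to $pq$ is just the edge $aq$. Both sides of every other
sector point strictly upwards from $p$. Hence $\omega(b)-p$ lies in
the open upper half-plane, and the claim follows.

\smallskip\noindent{\bf The circle.}
We choose a closed circular disc $K$ with $p$ in its interior. Let
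$\nu(c)$ be the outer unit normal at $c\in\partial K$, and let
$\beta(b)$ be the point where the bisecting ray of $\omega(b)$ meets
$\partial K$. We require, for every child $b$ that is an apex:
\begin{description}
\item[(K1)] $\nu(\beta(b))\cdot(w_j-p)>0$ for every $w_j\in\omega(b)$;
\item[(K2)] $\nu(c)\cdot(z-p)<0$ for every
$c\in\partial K\cap\omega(b)$ and every old node $z$.
\end{description}
If $U=\emptyset$, centre $K$ at $p$. Then (K1) holds because each
wedge has angle less than $\pi$, and there are no old nodes. If
$U\ne\emptyset$, let $p$ lie just below the top point of $K$. The arc
of $\partial K$ above $\ell_p$ then has normals as close to vertical
as we wish, and both conditions follow because $p$ is exposed.

Scaling $K$ about $p$ preserves (K1) and (K2). We scale it to have
diameter $\varepsilon$. Below we need $\varepsilon$ to satisfy
finitely many smallness conditions. They depend only on $\Gamma'$ and
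on the unscaled disc.

\smallskip\noindent{\bf Placing the vertices.}
Place each child $b$ that is an apex at $\beta(b)$. For small
$\varepsilon$, every sector keeps its orientation and every $w_j$ lies
outside $K$.

Consider a proper lens $L_j$. Let $c_j^-$ be $\beta(x_{j-1})$ if
$x_{j-1}$ is a child, and otherwise the point where the segment $pw_j$
meets $\partial K$. Define $c_j^+$ from $x_j$ in the same way. Let
$\lambda_j$ be the line through these two points. The clockwise wedge
at $p$ from $c_j^-$ to $c_j^+$ consists of the last half of
$\omega(x_{j-1})$ and the first half of $\omega(x_j)$, where a half is
absent if the corresponding apex is $a$. Its angle therefore lies
strictly between $0$ and $\pi$. Let $\gamma_j$ be the open arc of
$\partial K$ inside this wedge. The arcs $\gamma_j$ are pairwise
disjoint and contain no point $\beta(b)$ or $c_i^\pm$.

The segment $pw_j$ meets the chord $c_j^-c_j^+$, and it does so at an
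interior point if both apexes are children. So $\lambda_j$ strictly
separates $p$ from $w_j$, and the boundary of $L_j$ is a strictly
convex polygon with the correct orientation. Draw $L_j$ by
Lemma~\ref{le:lens}, with $\lambda=\lambda_j$ and with $B$ the set of
children in $L_j$. Its internal children lie on the open chord
$c_j^-c_j^+$. By (A), we now have a plane straight-line drawing of
$N$. Each $L_j$, proper or not, lies within distance $\varepsilon$ of
the segment $pw_j$.

Say that a point is \emph{beyond} $\lambda_j$ if it is strictly on the
side of $w_j$. No node is beyond $\lambda_j$. Indeed, the part of
$\partial K$ beyond $\lambda_j$ is $\gamma_j$, and every child lies in
the convex hull of $\partial K-\gamma_j$. The normal of $\lambda_j$
that points towards $w_j$ equals $\nu(c)$ for the midpoint $c$ of
$\gamma_j$. So by (K2), the old nodes lie strictly on the same side as
$a$. It also follows that the only nodes on $\lambda_j$ are the
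children on the chord $c_j^-c_j^+$.

\smallskip\noindent{\bf Pillows.}
For each proper lens, take a circular arc from $c_j^-$ to $c_j^+$ that
bulges beyond $\lambda_j$ by a distance $\eta>0$. Move the internal
children of $L_j$ onto this arc, orthogonally to $\lambda_j$. We
choose $\eta$ last, small enough to keep the drawing plane and to
preserve the finitely many strict inequalities used below. Call the
resulting drawing $\Gamma$. It remains to show that $\Gamma$ is good.

\smallskip\noindent{\bf The buds are exposed.}
An old bud is not adjacent to $p$, so it has the same neighbours in
$N$ as in $N'$. The new nodes are within distance $\varepsilon$ of
$p$. For small $\varepsilon$, its old line still exposes it.

Let $b$ be an internal child of $L_j$, and let $\ell_b$ be the tangent
at $b$ to the new arc. The other children of $L_j$ lie on the same
arc, so they are strictly on the inner side of $\ell_b$. As
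$\eta\to0$, the line $\ell_b$ tends to $\lambda_j$. All remaining
nodes are strictly on the side of $\lambda_j$ containing $a$. All
neighbours of $b$ except $a$ are beyond $\lambda_j$, by
Lemma~\ref{le:lens}. Hence $\ell_b$ exposes $b$ for small $\eta$.

Finally, let $b$ be a child that is an apex. Let $\ell_b$ be the
tangent to $K$ at $b$, and put $\nu=\nu(\beta(b))$. The node $a$ and
the other children lie in $K-b$, so they are strictly on the inner
side of $\ell_b$. So are the old nodes, by (K2). A neighbour $z\ne a$
of $b$ lies in some $L_j$ with $b\in\{x_{j-1},x_j\}$, and then
$w_j\in\omega(b)$. Either $z=w_j$, or Lemma~\ref{le:lens} puts $z$ in
the triangle $c_j^-w_jc_j^+$, at least half as far from $\lambda_j$ as
$w_j$. In both cases $z=tw_j+(1-t)c$ with $\frac12\le t\le1$ and
$c\in K$. By (K1), for small $\varepsilon$,
\[
\nu\cdot(z-b)\;\ge\;\tfrac12\,\nu\cdot(w_j-p)-\varepsilon\;>\;0 .
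\]
So $b$ is exposed.

\smallskip\noindent{\bf The drawing is transparent.}
Let $y,z$ be distinct nodes of $T_{U\cup\{a\}}$ or of one tree of
$F-V(T)$, and let $X$ be the vertex set of the tree path between them.

Suppose first that neither $y$ nor $z$ is in the star. Then $X$ avoids
the star, and in $\Gamma'$ the segment $yz$ has positive distance from
$N'-X$. The graph $N'-X$ contains every edge $pw_j$, except possibly
$pq$. The edge $aq$ is drawn exactly as $pq$ was, and every $L_j$ is
within $\varepsilon$ of $pw_j$. So the drawing of $N-X$ lies within
$\varepsilon$ of the drawing of $N'-X$, and it misses $yz$ for small
$\varepsilon$.

Suppose now that $z$ is in the star, so that $a\in X$. If $y$ is an
old node, then $yz$ is within $\varepsilon$ of the segment $yp$, which
misses $N'-p-X$ by the transparency of $\Gamma'$. If $y$ is in the
star, then $yz$ is within $\varepsilon$ of the point $p$, which misses
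$N'-p$. In both cases $yz$ misses $N'-p-X$ for small $\varepsilon$.
The remaining vertices and edges of $N-X$ are of two kinds.
\begin{itemize}
\item A child $b\notin X$, or an edge at such a child other than $ab$.
These lie on $\ell_b$ or on its outer side, while $y$ and $z$ lie
strictly on its inner side.
\item A vertex or edge of a proper lens $L_j$ that avoids the star.
These lie beyond $\lambda_j$ by at least half the distance of $w_j$,
while $y$ and $z$ are beyond $\lambda_j$ by at most $\eta$.
\end{itemize}
So $yz$ misses all of $N-X$, and $\Gamma$ is good. \qed
\end{proof}

Starting from $U=\emptyset$, apply Lemma~\ref{le:expand} until
$U=V(T)$. This gives a plane straight-line drawing of $M$ that is
transparent for every tree of $F$, and proves
Theorem~\ref{th:transparent}.

\subsection{Counting the crossings}\label{ss:count}

We return to the graphs $G$, $P$, $F$ and $M$ of
subsection~\ref{ss:augment}. Draw $M$ by
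Theorem~\ref{th:transparent}, and perturb the vertices into general
position. Every vertex of $G$ now has a position. Draw each edge $e$
of $G$ as the segment $s_e$ between its endpoints.

Each edge $e$ of $G$ corresponds to a path $\pi_e$ in $G^\times$. Call
$e$ \emph{loose} if both its endpoints are in $S$, and \emph{firm}
otherwise. Firm edges are edges of $M$. The paths $\pi_e$ of the loose
edges partition $E(P)$. For a loose edge $e$, let $\tau_e$ be the walk
obtained from $\pi_e$ by replacing every edge $g$ with the path
$F[g]$, and let $W_e$ be its vertex set. Then $W_e$ contains the
vertices of $\pi_e$ and of $F[e]$.

\begin{lemma}\label{le:count}
If the segments of two edges of $G$ cross, then the edges can be named
$e$ and $f$ so that $e$ is loose and $\pi_f$ has a vertex in $W_e$.
\end{lemma}
\begin{proof}
Two firm edges do not cross. If a firm edge $f$ crosses a loose edge
$e$, then $f$ has an endpoint on $F[e]$, by transparency. It remains
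to show that two loose edges $e,f$ do not cross when
\begin{equation}\label{eq:apart}
V(\pi_f)\cap W_e=\emptyset
\qquad\mbox{and}\qquad
V(\pi_e)\cap W_f=\emptyset .
\end{equation}
The walks $\tau_e$ and $\tau_f$ may still overlap, so we use a parity
argument of Hanani--Tutte type.

Let $\alpha$ and $\alpha'$ be polygonal curves, neither passing
through an endpoint of the other. Let $\iota(\alpha,\alpha')$ be the
number of their crossings modulo $2$, after a small perturbation into
general position. Two closed curves in general position cross an even
number of times, so $\iota$ is well defined. It is symmetric, it
vanishes on disjoint curves, and it is additive under concatenation
whenever all terms are defined. For the same reason it has the
following property.
\begin{quote}
$(**)$ If $\alpha_1$ and $\alpha_2$ have the same ends, and the ends
of $\alpha'$ are joined by a curve disjoint from
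$\alpha_1\cup\alpha_2$, then
$\iota(\alpha_1,\alpha')=\iota(\alpha_2,\alpha')$.
\end{quote}
All values of $\iota$ below are defined, by (\ref{eq:apart}) and
general position.

By Lemma~\ref{le:cycle}, the graph $M-W_e$ is connected. It contains
both ends of $f$. It is disjoint from $\tau_e$ and, by transparency,
from $s_e$. The same holds with $e$ and $f$ exchanged. Two
applications of $(**)$, followed by additivity, give
\[
\iota(s_e,s_f)=\iota(\tau_e,s_f)=\iota(\tau_e,\tau_f)
=\sum_{g\in E(\pi_e)}\ \sum_{h\in E(\pi_f)}\iota(F[g],F[h]).
\]

We show that every term is zero. Some piecewise linear homeomorphism
of the plane takes the original drawing of $M$ to its straight-line
drawing. Apply it to $P$. We obtain a drawing of $P$ without crossings
in which $F$ is drawn as in the straight-line drawing. By
(\ref{eq:apart}), in this drawing the edge $g$ is disjoint from
$h\cup F[h]$, and the edge $h$ is disjoint from $F[g]$. Since $g$
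joins the ends of $F[g]$, property $(**)$ gives
$\iota(F[g],F[h])=\iota(F[g],h)=0$.

Hence $\iota(s_e,s_f)=0$. Two segments cross at most once, so $s_e$
and $s_f$ do not cross. \qed
\end{proof}

Since $G$ is not planar, $\Delta\ge3$. A vertex of $G$ lies on at most
$\Delta$ of the paths $\pi_f$, and a crossing lies on two. By
Lemma~\ref{le:count} and (\ref{eq:stretch}), the number of crossings
in our drawing is at most
\[
\Delta\sum_{e\ \mathrm{loose}}|W_e|
\;\le\;\Delta\sum_{g\in E(P)}|V(F[g])|
\;\le\;30\,\Delta\,k\,\sigma(5k).
\]
This proves Theorem~\ref{th:main}.

\section{Concluding Remarks}\label{se:remarks}

The last count uses only the degrees of the vertices in $S$. So in
Theorem~\ref{th:main} it is enough that $\Delta\ge2$ bounds the
degrees of the endpoints of the crossed edges.

Next we show that the theorem is tight apart from the factor
$\sigma(5k)$. This lower bound is essentially due to Bienstock and
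Dean~\cite{BD93}. We include a short proof so that the dependence on
$\Delta$ can be checked. It combines their bundles of paths with an
obstruction of Thomassen~\cite{Thomassen}.

\begin{theorem}\label{th:lower}
For $k\ge4$ and $\Delta\ge3$, we have $R(k,\Delta)=\Omega(\Delta k)$.
\end{theorem}
\begin{proof}
The \emph{frame} consists of four internally disjoint paths
$Q_i=(a,x_i,y_i,b)$, for $1\le i\le4$, and the \emph{rungs} $x_1x_2$,
$y_1y_2$, $x_3x_4$, $y_3y_4$. Form $G_m$ by replacing every frame edge
with $m$ paths of length two, and adding the eight edges $ay_i$ and
$bx_i$. The maximum degree is $4m+4$. Draw $Q_1,\dots,Q_4$ side by
side, and draw $ay_i$ and $bx_i$ along $Q_i$, on the side away from
its rungs. This shows that $\crn(G_m)\le4$.

Suppose that $G_m$ has a straight-line drawing with fewer than $m/2$
crossings. Then each frame edge has an uncrossed path, and these paths
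give a drawing of the frame that no edge crosses. The curves $Q_i$
divide the sphere into four regions. The two rungs at $Q_i$ lie in the
same region, where they separate $a$ from $y_i$ and $b$ from $x_i$. So
$ay_i$ and $bx_i$ both lie in the other region next to $Q_i$. Their
ends alternate on its boundary, so they cross at a point $c_i$. For
$i\ne j$, the segments $ay_i$ and $bx_j$ lie in different regions or
have non-alternating ends. They cross an even number of times, and
hence not at all.

Let $V_i$ be the two-segment curve $(a,c_i,b)$. The eight curves $Q_i$
and $V_i$ are internally disjoint, so they have a cyclic order. The
segment $c_iy_i$ joins $V_i$ to $Q_i$ and meets none of the other six
curves. Together with the rung $x_1x_2$, this shows that
$V_1,Q_1,Q_2,V_2$ are consecutive. Thus the simple quadrilateral
$C=V_1\cup V_2$ separates $y_1,y_2$ from $c_3,c_4$.

A simple quadrilateral has at most one reflex angle, so the interior
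angle of $C$ at $c_i$ is less than $\pi$ for some $i\in\{1,2\}$. The
segment $c_iy_i$ prolongs the side $ac_i$, so $y_i$ is outside $C$.
Hence $C'=V_3\cup V_4$ lies inside $C$, apart from $a$ and $b$. By
symmetry, $C$ lies inside $C'$, which is impossible. Therefore
$\rcr(G_m)\ge m/2$.

For $\Delta\ge8$, take $\lfloor k/4\rfloor$ disjoint copies of $G_m$
with $m=\lfloor\Delta/4\rfloor-1$. For $3\le\Delta<8$, take $k$
disjoint copies of $K_{3,3}$. \qed
\end{proof}

Theorem~\ref{th:main} has no additive term, so it transfers
approximation results from $\crn$ to $\rcr$.

\begin{theorem}\label{th:approx}
There is a randomized polynomial-time algorithm that, given an
$n$-vertex graph $G$ of maximum degree $\Delta$, returns a number $A$
such that, with high probability,
\[
\rcr(G)\;\le\;A\;\le\;
2^{O((\log n)^{7/8}\log\log n)}\,\Delta^{O(1)}\;\rcr(G).
\]
\end{theorem}
\begin{proof}
The randomized polynomial-time algorithm of Chuzhoy and Tan~\cite{CT}
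finds a drawing of $G$ with $k'$ crossings, where with high
probability
\[
k'\le2^{O((\log n)^{7/8}\log\log n)}\,\Delta^{O(1)}\,\crn(G).
\]
Return $A=c\,\Delta k'\lceil\log_2(k'+2)\rceil^2$ for a sufficiently
large constant $c$. The first inequality follows from
Theorem~\ref{th:main}, since $k'\ge\crn(G)$. The second follows from
$\crn(G)\le\rcr(G)$ and $\log(k'+2)=O(\log n)$. \qed
\end{proof}

\section{Open Problems}\label{se:open}

Two questions remain. The first is whether $R(k,\Delta)=O(\Delta k)$,
even for fixed $\Delta$. Better spanning trees alone will not give
this, because square grids show that
$\sigma(n)=\Omega(\log n)$~\cite{AKPW}.

The second concerns resolution. We give no bound on the precision of
the coordinates in Theorem~\ref{th:transparent}, and for this reason
Theorem~\ref{th:approx} returns a number and not a drawing. Can the
bound of Theorem~\ref{th:main} be achieved with integer coordinates of
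polynomially many bits?

\end{document}
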